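\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\K}{\mathbb{K}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\cZ}{\mathcal{Z}}
\newcommand*{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Recurrence along rationally dependent polynomials]{Multiple recurrence for non-commuting transformations beyond rational independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A15, 37A30}
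\keywords{Multiple recurrence, non-commuting transformations, polynomial method}
\begin{abstract}
Let $p_1,\dots,p_\ell$ be distinct integer polynomials vanishing at zero.
We prove multiple recurrence along $m+p_i(n)$ for non-commuting transformations whenever $\ell\leq3$, and for every $\ell$ when the transformations are ergodic.
In particular, any three transformations are recurrent along $m$, $m+n$, $m+2n$.
For long progressions and non-ergodic transformations we show that recurrence can fail, which settles a problem of Chu and Frantzikinakis.
The recurrence proofs use density points on inverse limits of nilsystems and the polynomial method over large prime fields.
\end{abstract}
\maketitle

\section{Introduction}
Polynomial multiple recurrence holds for commuting transformations \cite{BL} and, more generally, in nilpotent groups \cite{Le98}.
Without such a hypothesis, $T^nA$ and $S^nA$ can be disjoint for all $n\in\N$ \cite[p.~40]{Fu}.
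Chu and Frantzikinakis showed that a second variable restores convergence: the averages of $\prod_i f_i(T_i^{m+p_i(n)}x)$ converge for arbitrary $T_i$ and essentially distinct polynomials $p_i$.
They asked whether recurrence holds as well, and expected that it does \cite[Problem~2]{CF}.

Frantzikinakis and Zorin-Kranich \cite{FZ} proved this for rationally independent $p_i$, and pointed out that the family $(0,n,2n)$ was open.
To our knowledge theirs is the strongest result on the problem so far.
Later work on recurrence without commutativity concerns one variable, under entropy assumptions \cite{FH23,KS} or in the topological setting \cite{HSY}.

Our main result covers rationally dependent polynomials.
Put $d=\max(1,\max_i\deg p_i)$.
Call $\Phi_N=[1,N]\times[1,b(N)]$ \emph{admissible} if $b(N)\to\infty$ and $b(N)/N^{1/d}\to0$.
\begin{theorem}
\label{thm:main}
Let $T_1,\dots,T_\ell$ be invertible measure-preserving transformations of a probability space $(X,\mu)$, and let $p_1,\dots,p_\ell\in\Z[n]$ be distinct with $p_i(0)=0$.
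Assume at least one of the following.
\begin{enumerate}
\item\label{case:three} $\ell\leq3$.
\item\label{case:erg} Each $T_i$ is ergodic.
\item\label{case:indep} The differences $p_2-p_1,\dots,p_\ell-p_1$ are rationally independent.
\end{enumerate}
If $\mu(A)>0$, then there is $c>0$ such that the pairs $(m,n)$ with
\[
\mu(A\cap T_1^{m+p_1(n)}A\cap\dots\cap T_\ell^{m+p_\ell(n)}A)>c
\]
have positive lower density along every admissible sequence.
In case (\ref{case:indep}) any $c<\mu(A)^{\ell+1}$ works.
\end{theorem}
Case (\ref{case:indep}) contains the theorem of \cite{FZ} and follows quickly from its proof.
The new content lies in cases (\ref{case:three}) and (\ref{case:erg}).
There no fixed power of $\mu(A)$ can serve as $c$, even for a single transformation, by the examples for three-term and five-term progressions in \cite{BHK}.

The theorem is false if all three assumptions are dropped.
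\begin{theorem}
\label{thm:counter}
For $\ell=10^6$ there are invertible measure-preserving transformations $T_1,\dots,T_\ell$ and a set $A$ of positive measure such that
\[
\mu(A\cap T_1^{m}A\cap T_2^{m+n}A\cap\dots\cap T_\ell^{m+(\ell-1)n}A)=0
\quad\text{for all }(m,n)\in\Z^2\setminus\{0\}.
\]
\end{theorem}
Thus \cite[Problem~2]{CF} has a negative answer.
The same construction gives a negative answer to \cite[Problem~1]{CF}, on recurrence along cubes, in high dimension.
We have not optimized $\ell$, and we do not decide the case of four-term progressions for non-ergodic transformations.

The two-dimensional case of the problem on cubes was first studied by Assani \cite{As} and was left open in \cite{CF}.
It has a positive answer: apply Theorem~\ref{thm:main} to the transformations $(T,R^2,S)$ and the polynomials $(0,n,2n)$.
\begin{corollary}
For any invertible measure-preserving $T,S,R$ and any $A$ with $\mu(A)>0$ there are $m,n\in\N$ with $\mu(A\cap T^mA\cap S^nA\cap R^{m+n}A)>0$.
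\end{corollary}
The correspondence principle, used as in \cite{FZ}, gives a combinatorial form.
\begin{corollary}
Let $E$ have positive upper density along a right F\o{}lner sequence in a countable amenable group, and let $g_1,g_2,g_3$ be any elements of the group.
Then $E\cap Eg_1^m\cap Eg_2^{m+n}\cap Eg_3^{m+2n}$ has positive upper density for some $m,n\in\N$.
\end{corollary}
Frantzikinakis and Sclosa \cite[Problem~1]{FS} ask whether $\mu(A\cap T^{-n}A\cap S^{-n}A)>0$ for some $n\in\N$ when each of $T,S$ coincides with one of its Host--Kra factors.
For ergodic $T,S$ this follows from \eqref{eq:diag} below.
The analogous statement for many non-ergodic transformations fails by Proposition~\ref{prop:counter}.

The difficulty behind Theorem~\ref{thm:main} is that a point $x$ has an image in the characteristic factor of each $T_i$, and nothing is known about the joint distribution of these images.
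Sections~\ref{sec:nil} and~\ref{sec:compact} prove positivity statements that use only the individual distributions.
Section~\ref{sec:interp} supplies the algebraic input for the second of them.

We assume, as we may, that $(X,\mu)$ is a Lebesgue space.
Inverting all the $T_i$, we work with the sets $T_i^{-m-p_i(n)}A$ from now on.
We write $e(t)=\exp(2\pi it)$, and $\E_{n\in\Phi}$ denotes the average over a finite set $\Phi$.

\section{A positivity result on nilmanifolds}
\label{sec:nil}
A \emph{$k$-step nilsystem} is a translation $Sy=ay$ on $G/\Gamma$, where $G$ is a $k$-step nilpotent Lie group and $\Gamma$ is discrete and cocompact.
A \emph{$k$-step pro-nilsystem} is a topological inverse limit of a sequence of minimal $k$-step nilsystems.
We use the following standard facts \cite{Le05a,HK18}.

The orbit closure of a point $y$ in a nilsystem has the form $Ly$ for a closed subgroup $L\ni a$, and it is a minimal, uniquely ergodic nilsystem.
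Hence the orbit closure $W_y$ of a point $y$ in a finite product of $k$-step pro-nilsystems is again a $k$-step pro-nilsystem.
It carries a unique invariant probability measure $\lambda_y$.
For a minimal nilsystem we may assume that $G$ is generated by $a$ and the identity component.
If $(G_j)$ is the lower central series, then the groups $G_j\Gamma$ are closed and $G/G_k\Gamma$ is the largest $(k-1)$-step factor.

\begin{lemma}
\label{lem:diag}
Let $(Y,S)$ be a $k$-step pro-nilsystem, $k\geq1$.
There is a compact metrizable abelian group $K$, acting continuously on $Y$ and commuting with $S$, such that $Y/K$ is a $(k-1)$-step pro-nilsystem and the diagonal action of $K$ preserves $W_y$ for every $y\in Y^\ell$.
\end{lemma}
\begin{proof}
First let $Y=G/\Gamma$, and take $K=G_k/(G_k\cap\Gamma)$, which acts freely.
Write $g^\Delta=(g,\dots,g)$ and $W_y=Ly$, where $a^\Delta\in L\leq G^\ell$.
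The element $a$ generates a dense subgroup of the compact abelian group $G/G_2\Gamma$.
So the image of $W_y$ in $(G/G_2\Gamma)^\ell$ is a coset of the diagonal, and $g^\Delta\in LG_2^\ell\Gamma^\ell$ for all $g\in G$.
Therefore the $\sigma$-compact subgroup $\{g:g^\Delta\in LG_2^\ell\}$ has countable index in $G$.
By Baire's theorem it is open.
It also contains $a$, so it equals $G$.
An iterated commutator of $k$ elements of $G^\ell$ depends only on their classes modulo $G_2^\ell$.
Hence $u^\Delta\in L$ for all $u\in G_k$, as required.

Now let $Y=\varprojlim Y_j$, with corresponding groups $K_j$.
By maximality of $Y_{j+1}/K_{j+1}$, the factor map $\pi_j:Y_{j+1}\to Y_j$ sends $K_{j+1}$-orbits into $K_j$-orbits.
An identity $\pi_j(uy)=u'\pi_j(y)$ that holds at one point holds everywhere, by minimality.
Thus $u\mapsto u'$ is a continuous homomorphism $K_{j+1}\to K_j$.
The group $K=\varprojlim K_j$ acts on $Y$, and its orbits are the fibers of $Y\to\varprojlim Y_j/K_j$.
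It preserves $W_y$ because it preserves the image of $W_y$ in each $Y_j^\ell$.
\end{proof}

\begin{proposition}
\label{prop:nil}
For $i=1,\dots,\ell$ let $B_i$ be a Borel subset of a $k$-step pro-nilsystem $Y_i$.
There are sets $B_i'\subset B_i$ with $B_i\setminus B_i'$ null such that $\lambda_y(B_1\times\dots\times B_\ell)>0$ for \emph{every} $y\in B_1'\times\dots\times B_\ell'$.
\end{proposition}
\begin{proof}
The $Y_i$ are factors of one pro-nilsystem $Y$, namely any orbit closure in their product.
Pulling back the $B_i$, we may assume that $Y_i=Y$ for all $i$.
We induct on $k$; for $k=0$ the space is a point.
Let $K$ be as in Lemma~\ref{lem:diag}, and write $\pi$ for the quotient maps $Y\to Y/K$ and $Y^\ell\to(Y/K)^\ell$.

Take an approximate identity $(\rho_j)$ of continuous probability densities on $K$, and put
\[
b_{i,j}(y)=\int_K1_{B_i}(uy)\rho_j(u)\dif u.
\]
After passing to a subsequence, $b_{i,j}\to1_{B_i}$ a.e.
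Choose continuous $\varphi_{i,t}\to1_{B_i}$ in $L^1$.
The functions $\int_K|\varphi_{i,t}-1_{B_i}|(uy)\dif u$ on $Y/K$ tend to $0$ in $L^1$.
By Egorov's theorem a subsequence tends to $0$ uniformly on each of some compact sets $C_1\subset C_2\subset\dots$ with conull union.
Consequently every $b_{i,j}$ is continuous on every $\pi^{-1}(C_s)$.

Apply the induction hypothesis to the countably many tuples $(C_s\cap U_1,\dots,C_s\cap U_\ell)$, with $U_i$ taken from a countable base of $Y/K$.
We obtain a conull set $C\subset\bigcup_sC_s$ with the following property: if $\bar y\in(C\cap C_s)^\ell$, then every relative neighborhood of $\bar y$ in $C_s^\ell$ has positive $\lambda_{\bar y}$-measure.
Let $B_i'$ consist of the points of $B_i\cap\pi^{-1}(C)$ at which $b_{i,j}\to1$.

Fix $y\in\prod_iB_i'$.
For suitable $s$ and $j$, the point $y$ belongs to
\[
\Omega=\{w\in W_y\cap\pi^{-1}(C_s^\ell): b_{i,j}(w_i)>1-1/\ell\text{ for all }i\},
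\]
which is relatively open in $W_y\cap\pi^{-1}(C_s^\ell)$.
Let $H\leq K^\ell$ be the stabilizer of $W_y$.
It preserves $\lambda_y$ by unique ergodicity.
Two minimal sets are equal or disjoint, so the fibers of $\pi$ in $W_y$ are exactly the $H$-orbits.
Hence $\pi(\Omega)$ is a relative neighborhood of $\pi(y)$ in $W_{\pi(y)}\cap C_s^\ell$, and $\lambda_y(H\Omega)=\lambda_{\pi(y)}(\pi(\Omega))>0$.
Countably many $H$-translates of $\Omega$ cover $H\Omega$, so $\lambda_y(\Omega)>0$.

By Lemma~\ref{lem:diag}, $H$ contains the diagonal of $K^\ell$.
Therefore
\begin{align*}
\lambda_y\Big(\prod_iB_i\Big)
&=\int\!\!\int_K\prod_i1_{B_i}(uw_i)\rho_j(u)\dif u\dif\lambda_y(w)\\
&\geq\int_\Omega\Big(1-\sum_i\big(1-b_{i,j}(w_i)\big)\Big)\dif\lambda_y(w)>0.\qedhere
\end{align*}
\end{proof}

\section{An interpolation result}
\label{sec:interp}
Fix $M\in\N$.
Let $q$ be a prime and $\K$ the algebraic closure of $\F_q$.
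Polynomials have coefficients in $\K$, and a \emph{variety} is an irreducible Zariski closed subset of $\K^M$.
Slicing by coordinate hyperplanes and using B\'ezout's theorem gives the standard bound
\begin{equation}
\label{eq:bezout}
|W\cap\F_q^M|\leq\deg(W)\,q^{\dim W}
\end{equation}
for every variety $W$.
Call $W$ \emph{$c$-rich} for $E\subset\F_q^M$ if $|W\cap E|\geq c\deg(W)\,q^{\dim W}$.

For $Z\subset\K^M$, let $h_Z(d)$ be the dimension of the space of restrictions to $Z$ of polynomials of degree at most $d$.
The next lemma is of a known type; compare \cite{CP} for the bounds and \cite{NW} for the use of monomials.
We include a proof valid in every characteristic.
It uses Wiebe's lemma \cite{Wi}, \cite[\textsection2.3]{BH}: if $f_i=\sum_jg_{ij}y_j$, $i=1,\dots,M$, have an isolated common zero at $0$, then $\det(g_{ij})$ is non-zero in the local algebra $\K[y]_{(y)}/(f_1,\dots,f_M)$.

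\begin{lemma}
\label{lem:hilbert}
Let $V\subset\K^M$ be the zero set of some polynomials of degree at most $d$, where $d\geq1$.
\begin{enumerate}
\item\label{h:sep} If $z$ is an isolated point of $V$, then some polynomial of degree at most $Md$ equals $1$ at $z$ and vanishes on $V\setminus\{z\}$.
\item\label{h:low} With $C_M=(M+1)M^M$, the irreducible components $W$ of $V$ satisfy
\[
\sum_W\deg(W)\,d^{\dim W}\leq C_M\,h_V(d).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{h:sep}) assume $z=0$.
Generic linear combinations $f_1,\dots,f_M$ of the defining polynomials have an isolated common zero at $0$.
Let $\mathcal A$ be their local algebra.
Write $f_i(x)-f_i(y)=\sum_jg_{ij}(x,y)(x_j-y_j)$ with $\deg g_{ij}<d$, and put $\Delta=\det(g_{ij})$.
By Wiebe's lemma there is a linear functional $\tau$ on $\mathcal A$ with $\tau(\Delta(0,\cdot))=1$.
Let $x\in V$ with $x_j\neq0$.
Cramer's rule gives $(x_j-y_j)\Delta(x,y)=0$ in $\mathcal A$, and $x_j-y_j$ is a unit there.
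So the polynomial $x\mapsto\tau(\Delta(x,\cdot))$ is as required.

For (\ref{h:low}) fix $r\in\{0,\dots,M\}$.
Choose generic linear forms $l_1,\dots,l_r$ and generic $d$-element sets $I_1,\dots,I_r\subset\K$.
The conditions $l_j\in I_j$ are equations of degree $d$, and they define a union of $d^r$ generic affine subspaces of codimension $r$.
This union meets each $r$-dimensional component $W$ in $\deg(W)d^r$ points, none of which lies on another component.
Applying (\ref{h:sep}) to its intersection with $V$ gives
\[
\sum_{\dim W=r}\deg(W)d^r\leq h_V(Md).
\]
It remains to show that $h_V(Md)\leq M^Mh_V(d)$.
Fix a graded monomial order.
Then $h_V(d)$ counts the monomials $x^\gamma$ of degree at most $d$ that are not leading monomials of the ideal of $V$.
These monomials are closed under taking divisors, and the map $\gamma\mapsto\lfloor\gamma/M\rfloor$ is at most $M^M$-to-one.
\end{proof}

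\begin{lemma}
\label{lem:rich}
Let $0<c\leq1$, $c'=(c/3)^M/C_M$, and $q\geq6/c$.
Suppose that $E\subset\F_q^M$ has no $c'$-rich variety of dimension greater than $r$.
\begin{enumerate}
\item\label{r:zero} If $r=0$, then every function on $E$ agrees with a polynomial of degree at most $cMq/2$.
\item\label{r:pos} If $r\geq1$, then $E$ has at most $C_Mq^{2M}$ varieties of dimension $r$ that are $c$-rich.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=\lfloor cq/2\rfloor\geq cq/3$.
As in \cite{NW}, let $\cl(Z)$ be the zero set of all polynomials of degree at most $d$ that vanish on $Z$.
Thus $h_{\cl(Z)}(d)=h_Z(d)\leq|Z|$.

Every non-empty $Z\subset E$ has a point that lies on no component of $\cl(Z)$ of dimension greater than $r$.
Otherwise, summing over those components and using Lemma~\ref{lem:hilbert}(\ref{h:low}), we would get
\[
|Z|\leq\sum_W|W\cap E|<c'\sum_W\deg(W)q^{\dim W}\leq\frac1{C_M}\sum_W\deg(W)d^{\dim W}\leq|Z|.
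\]

If $r=0$, we can therefore order $E=\{z_1,z_2,\dots\}$ so that $z_j$ is isolated in $\cl(\{z_j,z_{j+1},\dots\})$.
Lemma~\ref{lem:hilbert}(\ref{h:sep}) gives a triangular system of polynomials of degree at most $Md$.
This proves (\ref{r:zero}).

Let $r\geq1$ and let $W$ be $c$-rich of dimension $r$.
A polynomial of degree at most $d$ that is not identically zero on $W$ has at most $d\deg(W)q^{r-1}<|W\cap E|$ zeros in $W\cap\F_q^M$, by B\'ezout's theorem and \eqref{eq:bezout}.
Hence $W\subset\cl(W\cap E)$.

Given a non-empty family $\mathcal W$ of such varieties, put $Z=E\cap\bigcup\mathcal W$.
All members of $\mathcal W$ lie in $\cl(Z)$.
By the observation above they cannot all lie in components of larger dimension, so at least one of them is a component.
Remove from $\mathcal W$ all members that are components of $\cl(Z)$.
There are at most $C_Mq^M$ of them, by Lemma~\ref{lem:hilbert}(\ref{h:low}).
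If the remaining family is non-empty, then one of its members is a component of the new closure but not of the old one.
So the closure shrinks and $h_Z(d)$ strictly decreases.
The family is therefore exhausted after at most $q^M$ steps, which proves (\ref{r:pos}).
\end{proof}

From now on $G$ denotes the compact abelian group, written additively, whose dual is the discrete group $\Q^{(\N)}$ of finitely supported rational sequences.
Let $V_k$ and $N_k$ be the annihilators of $\Q^k$ and $\frac1{k!}\Z^k$, respectively.
Both sequences decrease to $\{0\}$, and $G/N_k$ is a $k$-dimensional torus.
We write $m_V$ for the Haar probability measure of a closed subgroup $V$.
A compact set $D\subset G$ is \emph{thin} if $m_{V_k}(D-g)=0$ for all $k\in\N$ and all $g\in G$.

\begin{proposition}
\label{prop:thin}
Let $D$ be thin and $M\in\N$.
There are $k_0$ and an $N_{k_0}$-invariant open set $U\supset D$ with the following property.
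Fix $k\geq k_0$, and let $L:\F_q^M\to G/N_k$ be a uniformly random homomorphism.
With probability tending to $1$ as $q\to\infty$, every function on $L^{-1}(U)$ agrees with a polynomial of degree at most $Mq/20$.
\end{proposition}
\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent and uniform in $\F_q^M$.
For $q>k$ we realize $L$ by
\[
\chi(Lw)=e(\xi_\chi\cdot w/q),\qquad \xi_\chi=\sum_j\chi_j\xi_j,\qquad\chi\in\tfrac1{k!}\Z^k.
\]
Call an $N_k$-invariant open set $U\supset D$ a \emph{neighborhood of level $k$}.
For such $U$ the set $E_U=L^{-1}(U)$ is determined by $\xi_1,\dots,\xi_k$, and it does not change when $k$ is increased.

We claim that, given $U$ of level $k$ and $c>0$, there is a neighborhood $U'\subset U$ of some higher level such that, uniformly over varieties $W$ of positive dimension,
\begin{equation}
\label{eq:step}
\mathbb P(W\text{ is $c$-rich for }E_{U'}\mid\xi_1,\dots,\xi_k)=O(1/q).
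\end{equation}
Take continuous functions $\psi_j$ decreasing to $2\cdot1_D$.
Since $D$ is thin, $\psi_j*m_{V_k}\to0$ pointwise, and hence uniformly by Dini's theorem.
By uniform approximation there is a trigonometric polynomial $\psi\geq0$ with $\psi>1$ on $D$ and $\psi*m_{V_k}<c/2$ on $G$.
Put $U'=U\cap\{\psi>1\}$ and $Q=\deg(W)q^{\dim W}\geq q$.
By \eqref{eq:bezout},
\[
|W\cap E_{U'}|\leq\sum_{w\in W\cap\F_q^M}\psi(Lw)\leq\frac{cQ}2+\sum_{\chi\notin\Q^k}|\hat\psi(\chi)|\,\Big|\sum_{w\in W\cap\F_q^M}e(\xi_\chi\cdot w/q)\Big|.
\]
For large $q$, each of the finitely many $\xi_\chi$ occurring here is uniform conditionally on $\xi_1,\dots,\xi_k$.
By Parseval's identity the inner sums have conditional mean square at most $Q$.
Chebyshev's inequality gives \eqref{eq:step}.

Put $c_0=1/10$ and $c_{r+1}=c_r'\leq c_r$, in the notation of Lemma~\ref{lem:rich}.
We show for $r=M+1,M,\dots,1$ that there is a neighborhood $U$ such that, with probability $1-o(1)$, the set $E_U$ has no $c_r$-rich variety of dimension at least $r$.
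For $r=M+1$ take $U=G$.
Suppose that $U$, of level $k$, works for $r+1$.
By Lemma~\ref{lem:rich}(\ref{r:pos}), with probability $1-o(1)$ the list of $c_r$-rich varieties of dimension $r$ for $E_U$ has length $O(q^{2M})$.
This list is determined by $\xi_1,\dots,\xi_k$.
Apply the claim $2M+1$ times in succession, with $c=c_r$.
A variety on the list stays rich with conditional probability $O(q^{-2M-1})$, so the last neighborhood works for $r$.

The case $r=1$ and Lemma~\ref{lem:rich}(\ref{r:zero}) give the proposition.
\end{proof}

\section{A positivity result on compact groups}
\label{sec:compact}
Suppose that the group $G$ of Section~\ref{sec:interp} has a Borel action on a compact metric space $Z$, and that $g\mapsto gz$ is continuous for every $z\in Z$.
\begin{proposition}
\label{prop:three}
Let $z_1,z_2,z_3:X\to Z$ be measurable maps whose distributions $\nu_i$ are $G$-invariant, and let $B_i\subset Z$ be Borel sets.
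For a.e.\ $x$ with $z_i(x)\in B_i$, $i=1,2,3$, the following holds.
For \emph{all} automorphisms $\phi_1,\phi_2,\phi_3$ of $G$, the sets $A_i=\{g:\phi_i(g)z_i(x)\in B_i\}$ satisfy
\[
1_{A_1}*1_{A_2}*1_{A_3}(0)>0.
\]
\end{proposition}
For fixed $\phi_i$ this is a density point argument, as in \cite{ES}.
We need $\phi_i$ that depend on $x$, and there are uncountably many of them.
We therefore combine density points with a degree count of the kind used for cap sets in \cite{CLP,EG}.

\begin{proof}
\emph{Step 1: density points.}
Put $b_{i,k}(z)=\int_{V_k}1_{B_i}(vz)\dif m_{V_k}(v)$.
These functions form a martingale.
The action of $G$ on $L^1(\nu_i)$ is strongly continuous, so $b_{i,k}\to1_{B_i}$ in $L^1(\nu_i)$ and $\nu_i$-a.e.

Let $\rho_j$ be the normalized restrictions of $m_G$ to symmetric neighborhoods shrinking to $0$.
For each continuous homomorphism $\psi:G\to G/V_k$ we have
\[
\int b_{i,k}(\psi(t)z)\dif\rho_j(t)\to b_{i,k}(z)\quad\text{in }L^1(\nu_i)\text{ as }j\to\infty.
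\]
There are only countably many such $\psi$, since they are dual to linear maps $\Q^k\to\Q^{(\N)}$.
After passing to a subsequence of $(\rho_j)$, the convergence holds a.e., simultaneously for all $i,k,\psi$.

Let $C_i\subset B_i$ be a compact set of points at which all these pointwise limits hold.
Call $x$ \emph{bad} if $z_i(x)\in C_i$ for all $i$ and the convolution in the statement vanishes for some $\phi_1,\phi_2,\phi_3$.
By inner regularity it suffices to show that the bad points form a null set.

In Steps 2 and 3 we fix a bad $x$ and the corresponding $\phi_i$.
The sets
\[
K_i=\{g:\phi_i(g)z_i(x)\in C_i\}
\]
are compact and contain $0$.
With $V_{i,k}=\phi_i^{-1}(V_k)$, the choice of $C_i$ gives
\begin{equation}
\label{eq:density}
\lim_{k\to\infty}\lim_{j\to\infty}\int\!\!\int1_{A_i}(g+v+t)\dif m_{V_{i,k}}(v)\dif\rho_j(t)=1
\quad\text{for every }g\in K_i.
\end{equation}

\emph{Step 2: the sets $D_1=K_1\cap-(K_2+K_3)$ and $D_2=K_2\cap-(K_1+K_3)$ are thin.}
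By symmetry we treat $D_1$.
The set $O=\{g:1_{A_2}*1_{A_3}(-g)>0\}$ is open, and $A_1\cap O$ is null because $x$ is bad.
By \eqref{eq:density}, every neighborhood of a point of $K_1$ meets $A_1$ in positive measure.
Hence $K_1\cap O=\emptyset$.

Let $g=-g_2-g_3\in D_1$, with $g_i\in K_i$, and let $v_2,v_3$ be independent and Haar distributed in $V_{2,k},V_{3,k}$.
Their sum is Haar distributed in $V_k'=V_{2,k}+V_{3,k}$.
If $g-v_2-v_3\in D_1$, then this point is outside $O$.
In that case, for $\rho_j$-a.e.\ $t$, either $g_2+v_2+t\notin A_2$ or $g_3+v_3-t\notin A_3$.
Thus \eqref{eq:density} implies
\[
m_{V_k'}(D_1-g)\to0\quad\text{for every }g\in D_1.
\]
For each $s$ we have $V_k'\subset V_s$ for large $k$, because the annihilators of the $V_{i,k}$ are subspaces increasing to $\Q^{(\N)}$.
So on any coset of $V_s$ the functions $g\mapsto m_{V_k'}(D_1-g)$ converge to $1_{D_1}$ in $L^1$.
It follows that $D_1$ is null in that coset.

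\emph{Step 3: a degree count.}
Fix $M$.
Call a point $w$ of a set $E\subset\F_q^M$ \emph{exposed} if some polynomial of degree at most $\frac25M(q-1)$ equals $1$ at $w$ and vanishes on $E\setminus\{w\}$.
For $z\in Z$, let $\theta_{i,k,q}(z)$ be the proportion of homomorphisms $L':\F_q^M\to G/N_k$ for which $0$ is an exposed point of
\begin{equation}
\label{eq:section}
\{w\in\F_q^M:L'(w)z\in N_kC_i\}.
\end{equation}
This function does not depend on $x$ or on the $\phi_i$.
It is $\nu_i$-measurable since $N_kC_i$ is analytic.
We claim that
\begin{equation}
\label{eq:exposed}
\liminf_{k\to\infty}\liminf_{q\to\infty}\sum_{i=1}^3\theta_{i,k,q}(z_i(x))\geq1.
\end{equation}

Apply Proposition~\ref{prop:thin} to $D_1\cup D_2$ to obtain $U$ and $k_0$; note that $0\in U$.
The compact sets $K_{i,k}=K_i+\phi_i^{-1}(N_k)$ decrease to $K_i$.
So for all large $k$,
\begin{equation}
\label{eq:inU}
g_i\in K_{i,k},\quad g_1+g_2+g_3=0\quad\Longrightarrow\quad g_1,g_2\in U.
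\end{equation}
Fix such a $k$, and choose $k'\geq k_0$ with $\phi_i(N_{k'})\subset N_k$ for all $i$.
Let $L:\F_q^M\to G/N_{k'}$ be uniformly random.
Each $\phi_i$ induces a surjection of tori $G/N_{k'}\to G/N_k$, which is surjective on $q$-torsion when $q$ is large.
Then $\phi_i\circ L$ is uniformly random as well.
The set $E_i=L^{-1}(K_{i,k})$ contains $0$, and it equals \eqref{eq:section} for $L'=\phi_i\circ L$ and $z=z_i(x)$.

With probability $1-o(1)$ there is a polynomial $h$ of degree at most $Mq/20\leq M(q-1)/10$ with $h(0)=1$ and $h=0$ on $L^{-1}(U)\setminus\{0\}$.
To prove \eqref{eq:exposed} it suffices to show that $0$ is then exposed in some $E_i$.

Suppose that it is not.
By linear duality there are functions $P_i:\F_q^M\to\K$, supported on $E_i$, with $P_i(0)=1$ and $\sum_wP_i(w)f(w)=0$ whenever $\deg f\leq\frac25M(q-1)$.
Write $P_i$ as a polynomial of degree less than $q$ in each variable.
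If $w^\gamma$ is one of its monomials of top degree, then $\sum_wP_i(w)\prod_jw_j^{q-1-\gamma_j}\neq0$.
Hence $\deg P_i<\frac35M(q-1)$.
The polynomial
\[
P_1(w)P_2(w')P_3(-w-w')h(w)h(w')
\]
in $2M$ variables thus has degree less than $2M(q-1)$, so its sum over $\F_q^{2M}$ is zero.
But by \eqref{eq:inU} it vanishes on $\F_q^{2M}\setminus\{0\}$, and it equals $1$ at the origin.
This contradiction proves \eqref{eq:exposed}.

\emph{Step 4: few points are exposed.}
The polynomials belonging to the exposed points of a set are linearly independent as functions on $\F_q^M$.
Their number is therefore at most the number of $\gamma\in\{0,\dots,q-1\}^M$ with $\sum_j\gamma_j\leq\frac25M(q-1)$.
By Hoeffding's inequality this is at most $\exp(-M/50)q^M$.

For fixed $L'$ and $z$ distributed according to $\nu_i$, the law of the set \eqref{eq:section} is translation invariant.
Hence $\int\theta_{i,k,q}\dif\nu_i\leq\exp(-M/50)$.
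By \eqref{eq:exposed} and Fatou's lemma, the bad points lie in a set of measure at most $3\exp(-M/50)$.
Let $M\to\infty$.
\end{proof}

\section{Limit formulas and proof of the recurrence theorem}
\label{sec:proof}
Let $\cZ_k(T)$ denote the Host--Kra factors of a possibly non-ergodic transformation.
Thus $\E(f|\cZ_k(T))=0$ if and only if the seminorm $\|f\|_{U^{k+1}}$ vanishes, or equivalently, vanishes on a.e.\ ergodic component.
We collect the results about these factors that we need.
\begin{theorem}
\label{thm:known}
Let all functions below be bounded.
\begin{enumerate}
\item\label{k:char} \cite[Theorem~1.4]{CF} For distinct $p_i$ with $p_i(0)=0$ there is $k$ with the following property.
If $\E(f_j|\cZ_k(T_j))=0$ for some $j$, then the averages of $\prod_if_i(T_i^{m+p_i(n)}x)$ along any admissible sequence tend to $0$ a.e.
\item\label{k:nil} \cite[Proposition~3.1]{CFH} A $\cZ_k(T)$-measurable function is an $L^1$-limit of uniformly bounded functions $f'$ such that $(f'(T^nx))$ is a nilsequence for a.e.\ $x$.
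\item\label{k:erg} \cite{HK05,HK18} If $T$ is ergodic, then $\cZ_k(T)$ is measurably isomorphic to a $k$-step pro-nilsystem.
\item\label{k:eig} \cite[Theorem~5.2]{FH18} The factor $\cZ_1(T)$ is generated by countably many functions $y:X\to\T$ for which $y\circ T-y$ is $T$-invariant.
\item\label{k:two} \cite[Theorem~A]{Fr} Let $T$ be ergodic, $p\in\Z[n]$ non-constant, and $a,a'$ distinct non-zero integers.
If $f$ or $f'$ is orthogonal to $\cZ_1(T)$, then $\E_{n\leq N}T^{ap(n)}f\cdot T^{a'p(n)}f'\to0$ in $L^2$.
\end{enumerate}
\end{theorem}
Here a \emph{nilsequence} is a uniform limit of sequences $(g(S^ny))$, with $g$ continuous on a $k$-step nilsystem.
In \cite{CF} the $p_i$ are assumed non-constant.
This is harmless, because adding a common linear term changes the averages by $O(b(N)/N)$.

\begin{lemma}
\label{lem:limit}
For bounded real $f_i$ the limit
\[
\Lambda(f_1,\dots,f_\ell)(x)=\lim_{N\to\infty}\E_{(m,n)\in\Phi_N}\prod_if_i(T_i^{m+p_i(n)}x)
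\]
exists a.e.
It does not depend on the admissible sequence, and it is unchanged when a common polynomial vanishing at $0$ is added to the $p_i$.

If each $f_i$ is $\cZ_k(T_i)$-measurable, then for a.e.\ $x$ there are an invertible system $(W,\lambda,S)$ and functions $F_i$ on $W$, with values in the closure of the range of $f_i$, such that
\begin{equation}
\label{eq:corr}
\int\prod_jS^{h_j}F_{i_j}\dif\lambda=\lim_{N\to\infty}\E_{m\leq N}\prod_jf_{i_j}(T_{i_j}^{m+h_j}x)
\end{equation}
for all finite lists $(i_j,h_j)$, and
\begin{equation}
\label{eq:iterated}
\Lambda(f_1,\dots,f_\ell)(x)=\lim_{N\to\infty}\E_{n\leq N}\int\prod_iS^{p_i(n)}F_i\dif\lambda.
\end{equation}
\end{lemma}
\begin{proof}
We follow the convergence argument of \cite{CF}.
By Theorem~\ref{thm:known}(\ref{k:char}), the first paragraph follows from the second.
By Theorem~\ref{thm:known}(\ref{k:nil}) and the pointwise ergodic theorem, for a.e.\ $x$ each sequence $a_i(m)=f_i(T_i^mx)$ is a limit of uniformly bounded nilsequences in the seminorm $\limsup_N\E_{m\leq N}|\cdot|$.

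Suppose first that the $a_i$ are nilsequences.
Then the limits in \eqref{eq:corr} exist.
By \cite{Le05b}, the averages of $\prod_ia_i(m+p_i(n))$ converge along every F\o{}lner sequence in $\Z^2$.
The limit is therefore the same for all such sequences, and it equals the iterated limit taken first in $m$ and then in $n$.
These conclusions, for admissible sequences, survive approximation in the above seminorm, because $\max_{n\leq b(N)}|p_i(n)|=o(N)$.
Finally, let $(W,\lambda,S)$ be the shift system for which the sequence $(a_1,\dots,a_\ell)$ is generic, and let $F_i$ be the coordinate functions at time $0$.
\end{proof}

Let $\Lambda_r$ be the limit formed with the transformations $T_i^r$ and the polynomials $p_i(rn)/r$.
Splitting $N$ into residue classes modulo $r$ shows that $\Lambda_r$ is the limit of the original averages restricted to $\Phi_N\cap r\Z^2$.
In particular $\Lambda\geq r^{-2}\Lambda_r$ for non-negative functions.

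\begin{proof}[Proof of Theorem~\ref{thm:main}]
By dominated convergence it suffices to find $r$ with
\[
\int_A\Lambda_r(1_A,\dots,1_A)\dif\mu>c.
\]
We will use that every conditional expectation of $1_A$ is positive a.e.\ on $A$.

\emph{Case (\ref{case:indep}).}
The polynomials $p_i(n)+n^{d+1}$ are rationally independent.
For such a family and any $c<\mu(A)^{\ell+1}$, the existence of $r$ is what is proved at the end of \cite[\textsection4]{FZ}.
By Lemma~\ref{lem:limit}, removing the common term does not change $\Lambda_r$.

\emph{Case (\ref{case:erg}).}
By Theorem~\ref{thm:known}(\ref{k:char},\ref{k:erg}) we may replace $1_A$ in $\Lambda$ by $f_i=\E(1_A|\cZ_k(T_i))=g_i\circ\pi_i$.
Here $\pi_i:X\to Y_i$ is a factor map onto a pro-nilsystem and $g_i:Y_i\to[0,1]$ is Borel.
Put $y=(\pi_1x,\dots,\pi_\ell x)$.
For a.e.\ $x\in A$ we have
\begin{equation}
\label{eq:diag}
\lim_{N\to\infty}\E_{m\leq N}\prod_if_i(T_i^mx)=\int g_1\otimes\dots\otimes g_\ell\dif\lambda_y>0.
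\end{equation}
Indeed, for continuous $g_i$ the equality follows from unique ergodicity.
It extends to Borel $g_i$ by $L^1$ approximation, using the pointwise ergodic theorem on the left and the fact that the marginals of $\lambda_y$ are the invariant measures of the $Y_i$ on the right.
Positivity is Proposition~\ref{prop:nil} for $B_i=\{g_i>0\}$.

By \eqref{eq:corr} and \eqref{eq:diag}, the set $\{\min_iF_i>\epsilon\}$ has positive $\lambda$-measure for some $\epsilon>0$.
The polynomial Szemer\'edi theorem \cite{BL}, applied to this set and the single transformation $S$, shows that \eqref{eq:iterated} is positive.
So $\Lambda>0$ a.e.\ on $A$.

\emph{Case (\ref{case:three}).}
By case (\ref{case:indep}) and Lemma~\ref{lem:limit}, we may assume that $\ell=3$ and $p_i=a_ip$, where the $a_i$ are distinct integers and $p\in\Z[n]$ is non-constant with $p(0)=0$.

We first show that $\Lambda(f_1,f_2,f_3)=0$ if $\E(f_j|\cZ_1(T_j))=0$ for some $j$.
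By Theorem~\ref{thm:known}(\ref{k:char}) we may take the $f_i$ to be $\cZ_k(T_i)$-measurable, with $k\geq1$.
By \eqref{eq:corr}, the correlations of $F_j$ are those of $f_j$ on the $T_j$-ergodic component of $x$.
Hence $\|F_j\|_{U^2}=0$ for a.e.\ $x$.
Compose the integrand in \eqref{eq:iterated} with $S^{-p_i(n)}$ for some $i\neq j$, and apply Theorem~\ref{thm:known}(\ref{k:two}) on the ergodic components of $\lambda$.
This gives $\Lambda=0$.
It therefore suffices to find $r$ with $\int_A\Lambda_r(f_1,f_2,f_3)\dif\mu>0$ for $f_i=\E(1_A|\cZ_1(T_i))$.

Let $Z=\T^\N\times\T^\N$, with the transformation $(\alpha,y)\mapsto(\alpha,y+\alpha)$.
By Theorem~\ref{thm:known}(\ref{k:eig}) there are $T_i$-equivariant maps $z_i=(\alpha_i,y_i):X\to Z$ and Borel functions $g_i:Z\to[0,1]$ with $f_i=g_i\circ z_i$.
Let $\nu_i$ be the distribution of $z_i$.

We define an action of $G$ on $Z$.
Given $\alpha\in\T^\N$, view its coordinates $\alpha(j)$ in the $\Q$-vector space $\R/\Q$, and select those that are not in the span of the earlier ones.
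For $\kappa\in\Z^{(\N)}$ expand $\kappa\cdot\alpha=\sum_jt_j\alpha(j)$ in terms of the selected coordinates, and put
\[
\hat\sigma_\alpha(\kappa)=\sum_jt_j\mathbf e_{2j}\in\Q^{(\N)},
\]
where $(\mathbf e_j)$ is the standard basis.
The dual homomorphism $\sigma_\alpha:G\to\T^\N$ is a Borel function of $\alpha$.
The kernel of $\hat\sigma_\alpha$ consists of the $\kappa$ with $\kappa\cdot\alpha$ rational.
So $\sigma_\alpha(G)$ is the identity component of $\overline{\Z\alpha}$.
Put $g(\alpha,y)=(\alpha,y+\sigma_\alpha(g))$.
This action preserves $\nu_i$, because the conditional measures of $\nu_i$ given $\alpha$ are invariant under $\overline{\Z\alpha}$.

For $x\in X$, apply the same construction to $(\alpha_1(x),\alpha_2(x),\alpha_3(x))$, interlaced into one sequence.
This gives a homomorphism $(\sigma^1,\sigma^2,\sigma^3):G\to(\T^\N)^3$.
Define
\[
J(x)=\int_G\int_G\prod_{i=1}^3g_i\big(\alpha_i(x),y_i(x)+\sigma^i(u+a_iv)\big)\dif u\dif v.
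\]
The duals of $\sigma^i$ and $\sigma_{\alpha_i(x)}$ have the same kernel, and their images span subspaces of infinite codimension.
So they differ by a linear automorphism of $\Q^{(\N)}$.
That is, $\sigma^i=\sigma_{\alpha_i(x)}\circ\phi_i$ for an automorphism $\phi_i$ of $G$ depending on $x$, and
\begin{equation}
\label{eq:J}
J(x)=\int_G\int_G\prod_{i=1}^3g_i\big(\phi_i(u+a_iv)z_i(x)\big)\dif u\dif v.
\end{equation}

We claim that $\Lambda_{r!}(f_1,f_2,f_3)\to J$ in $L^1(\mu)$ as $r\to\infty$.
Both sides are multilinear in the $g_i$.
For $|g_i|\leq1$ both have norm at most $\min_i\|g_i\|_{L^1(\nu_i)}$; for $J$ this follows from \eqref{eq:J}.
It is therefore enough to treat characters $g_i$ of $Z$.
Then $f_i(T_i^nx)=e(n\vartheta_i)f_i(x)$, where $\vartheta_i=\kappa_i\cdot\alpha_i(x)$ for some $\kappa_i\in\Z^{(\N)}$.
By definition, $J(x)=\prod_if_i(x)$ if $\sum_i\vartheta_i$ and $\sum_ia_i\vartheta_i$ are both rational, and $J(x)=0$ otherwise.
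By Weyl's theorem and $p(0)=0$, the same is true of $\Lambda_{r!}(x)$ for large $r$.
This proves the claim.

Finally put $(c_1,c_2,c_3)=(a_2-a_3,a_3-a_1,a_1-a_2)$.
Multiplication by $c_i\neq0$ is an automorphism of $G$.
The triple $(c_i(u+a_iv))_i$ is Haar distributed on the group of triples with sum zero.
Apply Proposition~\ref{prop:three} with $B_i=\{g_i>0\}$ and the automorphisms $\phi_i\circ c_i^{-1}$.
By \eqref{eq:J} we get $J>0$ a.e.\ on $A$.
Hence $\int_A\Lambda_{r!}(f_1,f_2,f_3)\dif\mu>0$ for large $r$.
\end{proof}

\section{A counterexample}
As in Furstenberg's example \cite[p.~40]{Fu}, we realize several simple systems on one space in a correlated way.
Ours are rotations with random frequencies.
For $v\in\T^s$ put
\[
|v|=\big(\E_{j\leq s}|1-e(v_j)|^2\big)^{1/2},\qquad\eta(v)=\E_{j\leq s}\cos2\pi v_j.
\]
Then $|\cdot|$ is symmetric and subadditive, and $|\eta(z+u)-\eta(z)|\leq|u|$.
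The following lemma produces a set of Nikodym type.
Through most points $z$ of $\{\eta<1/10\}$ there is a coset of a subtorus that meets this set only at small values of its parameter.

\begin{lemma}
\label{lem:nikodym}
Let $s,N,H\in\N$.
There is a random pair $(z,\Xi)$, with $z$ Haar distributed on $\T^N$ and $\Xi$ an integer $N\times s$ matrix, such that with probability at least $1-2(300H)^s\exp(-N/3200)$,
\begin{equation}
\label{eq:good}
\eta(z)<\tfrac1{10},\qquad\eta(z+\Xi v)\geq\tfrac3{20}\quad\text{for all }v\in\T^s\text{ with }|v|\geq2/\sqrt H.
\end{equation}
\end{lemma}
\begin{proof}
Choose the pairs $(z_j,\xi_j)$ independently, where $\xi_j$ is the $j$th row of $\Xi$.
If $\cos2\pi z_j\geq0$, put $\xi_j=0$.
Otherwise let $\xi_j$ be a sum of $H$ independent vectors, each equal to $0$ with probability $1/2$ and to each of $\pm\mathbf e_1,\dots,\pm\mathbf e_s$ with probability $1/(4s)$.
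For $|v|\geq2/\sqrt H$, the expectation of $\cos2\pi(z_j+\xi_j\cdot v)$ is
\[
\frac{1-(1-|v|^2/4)^H}\pi\geq\frac{1-\exp(-1)}\pi>\frac15.
\]
By Hoeffding's inequality, the event $\eta(z+\Xi v)<\frac15-\frac1{40}$ has probability at most $\exp(-N/3200)$.
The same bound holds for the event $\eta(z)\geq\frac1{10}$.

Divide $\T^s$ into $(300H)^s$ cubes of side $1/(300H)$.
On each cube, $v\mapsto\eta(z+\Xi v)$ varies by at most $2\pi/300<1/40$.
Pick a point with $|v|\geq2/\sqrt H$ from every cube that has one, and take a union bound.
\end{proof}

\begin{proposition}
\label{prop:counter}
Let $\ell=10^6$ and $R=\ell/2-1$.
There are invertible measure-preserving transformations $S_0,\dots,S_R$, each coinciding with its factor $\cZ_1$, and a set $A$ of positive measure with the following property.
Let $E_0,\dots,E_R\subset\Z$ be finite sets whose union $E$ contains a non-zero integer.
Suppose that, for every $g$, each element of $E$ is a sum of at most $2\ell$ elements of $E_g\cup-E_g$.
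Then
\[
\mu\Big(A\cap\bigcap_{g=0}^R\bigcap_{n\in E_g}S_g^{-n}A\Big)=0.
\]
\end{proposition}
\begin{proof}
Put $H=(80\ell)^2$ and $\delta=2/\sqrt H=1/(40\ell)$.
For $s\geq2R$ put $N_s=\sum_{j=s-R}^{s-1}j\geq Rs/2$.
Let $(X,\mu)$ carry the following independent random objects:
\begin{itemize}
\item Haar distributed $\alpha_s\in\T^s$ for $s\geq R$;
\item Haar distributed $w_s\in\T^s$ for $R\leq s<2R$;
\item pairs $(z_s,\Xi_s)$ from Lemma~\ref{lem:nikodym}, with parameters $s,N_s,H$, for $s\geq2R$;
\item a uniform point of $[0,1]$.
\end{itemize}
For $s\geq2R$ put
\[
u_s=(\alpha_{s-R},\dots,\alpha_{s-1})\in\T^{N_s},\qquad\beta_s=u_s+\Xi_s\alpha_s.
\]
Define $\pi_0=(\alpha_s,w_s)_{R\leq s<2R}$.
For $1\leq g\leq R$ define $\pi_g=(\beta_s,z_s)_s$, where $s\geq2R$ runs through the class of $g$ modulo $R$.

Each $\pi_g$ is Haar distributed.
For $g=0$ this is clear.
For $g\geq1$, condition on all the pairs $(z_s,\Xi_s)$.
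The $u_s$ with $s\equiv g$ are independent and Haar distributed, and $\alpha_s$ is part of $u_{s+R}$.
So $\beta_s$ is Haar distributed given $u_{s+R},u_{s+2R},\dots$, and these determine $\beta_{s+R},\beta_{s+2R},\dots$.
Thus $(\beta_s)_{s\equiv g}$ is Haar distributed and independent of the $z_s$.

Because of the extra point of $[0,1]$, the conditional measures over $\pi_g$ have no atoms.
By Rokhlin's theorem, $X$ is isomorphic to the product of the target of $\pi_g$ with $[0,1]$, in such a way that $\pi_g$ becomes the projection.
Let $S_g$ act by $(\beta,z)\mapsto(\beta,z+\beta)$ on every pair in $\pi_g$, and trivially on this copy of $[0,1]$.

Let $A$ be the event that $|w_s|\leq\delta/2$ for $R\leq s<2R$ and that $(z_s,\Xi_s)$ satisfies \eqref{eq:good} for all $s\geq2R$.
We have $300H<2\cdot10^{18}$ and $R/6400>78$.
So \eqref{eq:good} fails at stage $s$ with probability at most $2(300H\exp(-R/6400))^s\leq2^{1-s}$.
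Hence $\mu(A)>0$.

Let $x$ belong to the intersection in the statement.
We show by induction on $s\geq R$ that
\begin{equation}
\label{eq:small}
|n\alpha_s|\leq1/20\quad\text{for all }n\in E.
\end{equation}
Since $2\ell\delta=1/20$, it suffices to find one $g$ with $|n\alpha_s|\leq\delta$ for all $n\in E_g$.
For $s<2R$ take $g=0$: both $|w_s|$ and $|w_s+n\alpha_s|$ are at most $\delta/2$.
For $s\geq2R$ take $1\leq g\leq R$ with $g\equiv s\pmod R$, and let $n\in E_g$.
Since $S_g^nx\in A$,
\[
\eta\big(z_s+nu_s+\Xi_s(n\alpha_s)\big)<1/10.
\]
By the induction hypothesis $|nu_s|\leq1/20$, so $\eta(z_s+\Xi_s(n\alpha_s))<3/20$.
Since $x\in A$, property \eqref{eq:good} gives $|n\alpha_s|<\delta$.
This proves \eqref{eq:small}.

For a fixed $n\neq0$ we have $|n\alpha_s|^2\to2$ in probability as $s\to\infty$.
So \eqref{eq:small} holds for all $s$ only on a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
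For $0\leq g\leq R$ put $T_{2g+1}=T_{2g+2}=S_g$ and $E_g=\{m+2gn,m+(2g+1)n\}$.
The integer $n$ is a difference of two elements of $E_g$.
So for $0\leq j<\ell$, the number $m+jn=(m+2gn)+(j-2g)n$ is a sum of at most $2\ell$ elements of $E_g\cup-E_g$.
Proposition~\ref{prop:counter} applies.
\end{proof}

For cubes, write $n_I=\sum_{j\in I}n_j$ for $I\subset\{1,\dots,\ell\}$.
Let $\mathcal I_g$ consist of the sets $I$ that differ from $\{2g+1,2g+2\}$ in at most one element.
These families are pairwise disjoint.
Put $T_I=S_g$ for $I\in\mathcal I_g$, and let the remaining $T_I$ be the identity.
Every $n_j$ is a difference of two elements of $E_g=\{n_I:I\in\mathcal I_g\}$.
Proposition~\ref{prop:counter} gives $\mu(\bigcap_IT_I^{-n_I}A)=0$ for all $(n_1,\dots,n_\ell)\neq0$, which is the negative answer to \cite[Problem~1]{CF} announced in the introduction.

\begin{thebibliography}{Le05b}
\bibitem[As]{As} I.~Assani, \emph{Averages along cubes for not necessarily commuting measure preserving transformations}, arXiv:math/0511062.
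\bibitem[BHK]{BHK} V.~Bergelson, B.~Host, and B.~Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I.~Ruzsa, Invent. Math. 160 (2005).
\bibitem[BL]{BL} V.~Bergelson and A.~Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996).
\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.
\bibitem[CP]{CP} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999).
\bibitem[CF]{CF} Q.~Chu and N.~Frantzikinakis, \emph{Pointwise convergence for cubic and polynomial multiple ergodic averages of non-commuting transformations}, Ergodic Theory Dynam. Systems 32 (2012).
\bibitem[CFH]{CFH} Q.~Chu, N.~Frantzikinakis, and B.~Host, \emph{Ergodic averages of commuting transformations with distinct degree polynomial iterates}, Proc. Lond. Math. Soc. 102 (2011).
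\bibitem[CLP]{CLP} E.~Croot, V.~Lev, and P.~Pach, \emph{Progression-free sets in $\Z_4^n$ are exponentially small}, Ann. of Math. 185 (2017).
\bibitem[ES]{ES} G.~Elek and B.~Szegedy, \emph{A measure-theoretic approach to the theory of dense hypergraphs}, Adv. Math. 231 (2012).
\bibitem[EG]{EG} J.~Ellenberg and D.~Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. 185 (2017).
\bibitem[Fr]{Fr} N.~Frantzikinakis, \emph{Multiple ergodic averages for three polynomials and applications}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[FH18]{FH18} N.~Frantzikinakis and B.~Host, \emph{Weighted multiple ergodic averages and correlation sequences}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem[FH23]{FH23} N.~Frantzikinakis and B.~Host, \emph{Multiple recurrence and convergence without commutativity}, J. Lond. Math. Soc. 107 (2023).
\bibitem[FS]{FS} N.~Frantzikinakis and D.~Sclosa, \emph{Multidimensional Szemer\'edi theorem for pairwise independent jointly intersective polynomials}, arXiv:2610.18657.
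\bibitem[FZ]{FZ} N.~Frantzikinakis and P.~Zorin-Kranich, \emph{Multiple recurrence for non-commuting transformations along rationally independent polynomials}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1302.5571.
\bibitem[Fu]{Fu} H.~Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.
\bibitem[HK05]{HK05} B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).
\bibitem[HK18]{HK18} B.~Host and B.~Kra, \emph{Nilpotent structures in ergodic theory}, American Mathematical Society, 2018.
\bibitem[HSY]{HSY} W.~Huang, S.~Shao, and X.~Ye, \emph{Multiple recurrence without commutativity}, arXiv:2409.07979.
\bibitem[KS]{KS} Z.~Kosloff and S.~Sanadhya, \emph{Counterexamples to double recurrence for non-commuting deterministic transformations}, arXiv:2507.15528.
\bibitem[Le98]{Le98} A.~Leibman, \emph{Multiple recurrence theorem for measure preserving actions of a nilpotent group}, Geom. Funct. Anal. 8 (1998).
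\bibitem[Le05a]{Le05a} A.~Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005).
\bibitem[Le05b]{Le05b} A.~Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005).
\bibitem[NW]{NW} Z.~Nie and A.~Y.~Wang, \emph{Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry}, arXiv:1402.3018.
\bibitem[Wi]{Wi} H.~Wiebe, \emph{\"Uber homologische Invarianten lokaler Ringe}, Math. Ann. 179 (1969).
\end{thebibliography}
\end{document}
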